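\documentclass[a4paper]{scrartcl}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\newcommand{\p}{\phi}
\newcommand{\vp}{\varphi}
\newcommand{\po}{{\phi^\circ}}
\newcommand{\pso}{{\psi^\circ}}
\newcommand{\Om}{\Omega}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\def\dist{\textup{dist}}
\def\Div{\textup{div}\,}
\def\e{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{No mass drop for the crystalline mean curvature flow of mean-convex sets in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
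\maketitle

\begin{abstract}
\noindent We study the anisotropic mean curvature flow of strictly outward minimizing sets in $\R^3$, with an arbitrary convex mobility. When the anisotropy is a norm, crystalline or not, we prove that the anisotropic perimeter is a continuous function of time, and that at every positive time the front coincides with the reduced boundary up to a set of zero area. We also construct a non-symmetric crystalline anisotropy for which the perimeter jumps. This settles in dimension three a question of Chambolle and Novaga. The proof rests on bounds for the genus and the total curvature which do not depend on the ellipticity of the norm.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider bounded sets $E(t)\subset\R^3$ whose boundary moves with normal velocity
\begin{equation}\label{eq:MCF}
V=-\psi(\nu_{E(t)})\,\kappa^\p_{E(t)} .
\end{equation}
The anisotropy $\p$ and the mobility $\psi$ are convex, positively one-homogeneous functions which vanish only at the origin, and $\kappa^\p_E$ is the first variation of
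\[
P_\p(E)=\int_{\partial^*E}\p(\nu_E)\,d\H^2 .
\]
We assume neither smoothness nor strict convexity. In particular the Wulff shape $W=\{\po\le1\}$ may be a polytope. This is the crystalline case, where the curvature of a facet depends on the shape of the whole facet.

Global solutions are produced by the scheme of Almgren, Taylor and Wang~\cite{ATW} and of Luckhaus and Sturzenhecker~\cite{LS}. Their uniqueness up to fattening, for nonsmooth anisotropies, was established in~\cite{CMP,CMNP}, and a viscosity theory was developed in~\cite{GP}. De~Philippis and Laux~\cite{DPL} showed in the isotropic case that the scheme loses no perimeter in the limit when the initial set is outward minimizing. Chambolle and Novaga~\cite{CN} proved the same for all $\p$ and $\psi$, under a strict form of this condition. The flow then consists of the superlevel sets $E_t=\{u>t\}$ of a Lipschitz arrival time function $u$, and $t\mapsto P_\p(E_t)$ is decreasing and right-continuous. They asked whether it can jump~\cite[Remark~3.3]{CN}.

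A jump, or \emph{mass drop}, means that a piece of interface of positive area disappears in an instant, as it would if two sheets fell onto each other. For $\p=\psi=|\cdot|$ this was excluded in every dimension by Metzger and Schulze~\cite{MS}, by means of the regularity theory of White~\cite{W00}. For surfaces in $\R^3$, multiple sheets have since been ruled out without mean convexity by Bamler and Kleiner~\cite{BK}, see also~\cite{SWX}. The recent results on general flat flows, in~\cite{DGS} for the isotropic case and in~\cite{ADMS} for arbitrary norms, give dissipation inequalities which allow for jumps. The isotropic arguments against collapse rely on the monotonicity formula and on parabolic regularity. For a crystalline norm neither is available, and the strong maximum principle is false: two planes parallel to a facet of $W$, approaching each other at constant speed, solve~\eqref{eq:MCF} in a small ball. A collision can therefore be excluded only by a global argument.

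In this paper we answer the question in dimension three. If $\p$ is a norm, then for every mobility \emph{the function $t\mapsto P_\p(E_t)$ is continuous} (Theorem~\ref{th:main}). It follows that the front has no hidden part at any time, singular or not, in the sense that
\[
\H^2\big(\{u=t\}\setminus\partial^*E_t\big)=0\qquad\text{for every }t>0,
\]
and that the perimeters of the discrete evolutions converge uniformly in time (Corollaries~\ref{cor:hidden} and~\ref{cor:unif}). The symmetry of $\p$ cannot be dropped: \emph{there is a non-symmetric crystalline anisotropy for which the perimeter jumps}, whatever the mobility (Theorem~\ref{th:ex}). We do not obtain the full energy identity of~\cite{MS}, and for norms in higher dimension the question is not decided here.

The proof has three parts. We first approximate almost every $E_t$ by smooth sets of bounded genus, so that the Gauss--Bonnet formula bounds their total anisotropic curvature by an integrable function $\omega(t)$. This use of Gauss--Bonnet goes back to Ilmanen~\cite{Ilmanen}. To control the genus we span handles with minimal surfaces, following an idea of White~\cite{W13}; the resulting sets resemble the mean-convex hulls of Spadaro~\cite{Spadaro}. Next, by counting critical points of anisotropic distance functions, we show that at any scale there are at most $C\omega(t)$ places where two nearby sheets join. Away from these places the two sheets can be pushed apart at no cost, and this bounds the speed at which they approach. Finally we show that a collision would force $\omega$ to be non-integrable. The general plan of playing the separation of sheets against an integral bound on the curvature is also that of~\cite{BK}, but no equation for the separation is available here.

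The paper is organized as follows. In Section~\ref{sec:def} we recall the results of~\cite{CN} and derive some consequences of outward minimality. Section~\ref{sec:smooth} contains the smooth approximation. In Section~\ref{sec:cont} we prove the continuity of the perimeter, and in Section~\ref{sec:ex} we give the example. The construction which fills the handles is carried out in Appendix~\ref{sec:app}.

\section{Preliminary definitions and estimates}\label{sec:def}

In this section $\p$ need not be even, unless we say so. We write $B(x,r)$ for open Euclidean balls and $B_r=B(0,r)$. The positive constants $c,C$ may change from line to line.

\subsection{Outward minimizing sets}

\begin{definition}
Let $\Om\subset\R^3$ be open and let $\delta\ge0$. A set of finite perimeter $E\subset\subset\Om$ satisfies $(MC_\delta)$ in $\Om$ if
\[
P_\p(E\cap F)\le P_\p(F)-\delta|F\setminus E|\qquad\text{for all }F\subset\subset\Om .
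\]
When this holds with $\delta=0$ we call $E$ outward minimizing. Equivalently, $P_\p(E)\le P_\p(F)$ whenever $E\subset F\subset\subset\Om$.
\end{definition}

We identify such a set with its points of density one, which form an open set. If $B(x,r)\subset\Om$ and $x\notin E$, comparison with the union of $E$ and a ball gives the usual estimates
\begin{equation}\label{eq:dens}
|B(x,r)\setminus E|\ge cr^3,\qquad P_\p(E;B(x,r))\le Cr^2 .
\end{equation}
The constants depend only on the maximum and the minimum of $\p$ on the unit sphere.

We say that a compact set $K$ is a \emph{regular representative} of $E$ if $|K\Delta E|=0$ and $\H^2(\partial K\setminus\partial^*E)=0$. In this case, for every set of finite perimeter $D$ disjoint from $K$, one has (see~\cite[Theorem~16.3]{Maggi})
\begin{equation}\label{eq:union}
P_\p(E\cup D)-P_\p(E)=\int_{\partial^*D\setminus K}\p(\nu_D)\,d\H^2-\int_{\partial^*D\cap K}\p(-\nu_D)\,d\H^2 .
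\end{equation}

\begin{lemma}\label{lem:comp}
Let $E$ be outward minimizing in $\Om$, with a regular representative $K$. If $x\notin K$ and $B(x,r)\subset\Om$, the component $A$ of $B(x,r)\setminus K$ which contains $x$ satisfies $|A|\ge cr^3$, with $c$ as in~\eqref{eq:dens}.
\end{lemma}

\begin{proof}
For $\rho<r$ the set $D=A\cap B(x,\rho)$ has positive measure, and its boundary lies in $\partial K\cup(A\cap\partial B(x,\rho))$. Hence it has finite perimeter. The left-hand side of~\eqref{eq:union} is nonnegative, so $\H^2(\partial^*D)\le C\H^2(A\cap\partial B(x,\rho))$. By the isoperimetric inequality $|D|^{2/3}\le C\frac{d}{d\rho}|D|$ for a.e.~$\rho$, and we integrate.
\end{proof}

\subsection{The discrete scheme and its limit}\label{sec:scheme}

From now on $E^0$ satisfies $(MC_\delta)$ in $\Om$ for some $\delta>0$. Given $h>0$ we set $E_h^0=E^0$, and we let $E_h^n$ be a minimizer of
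\begin{equation}\label{eq:ATW}
G\mapsto P_\p(G)-\int_Gf_h^n\,dx,\qquad f_h^n:=-\frac1h\,d^{\pso}_{E_h^{n-1}},
\end{equation}
where $d^\pso_E(x)=\inf_{y\in E}\pso(x-y)-\inf_{y\notin E}\pso(y-x)$. The discrete arrival time is $u_h=h\sum_{n\ge0}\chi_{E_h^n}$. We shall use the following facts, valid for small $h$.

\begin{itemize}
\item[(i)] Every $E_h^n$ satisfies $(MC_\delta)$, and every minimizer $G$ of~\eqref{eq:ATW} satisfies
\[
G+B_{ch}\subset E_h^{n-1},\qquad E_h^{n+1}+B_{ch}\subset G,
\]
with $c=c(\delta,\psi)$. The first two assertions are~\cite[Lemmas~2.3 and~2.8]{CN}. The same lemmas give $f_h^{n+1}\le f_h^n-\delta$, so that $f_h^{n+1}(\cdot-\tau)<f_h^n$ for $|\tau|<ch$, and the last inclusion follows by comparison.

\item[(ii)] As $h\to0$, the functions $u_h$ converge uniformly to a function $u$, whose Lipschitz constant is bounded in terms of $\delta$, $\p$ and $\psi$. Moreover $\{u>0\}=E^0$ and $\int\p(-Du_h)\to\int\p(-Du)$, see~\cite[Section~3 and Theorem~3.1]{CN}.

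\item[(iii)] Let us write
\[
E_t=\{u>t\},\qquad K_t=\{u\ge t\},\qquad U_t=\{u<t\},\qquad P(t)=P_\p(E_t).
\]
The sets $E_t$ satisfy $(MC_\delta)$, the function $P$ is nonincreasing and right-continuous on $[0,\infty)$, and by~\cite[Remark~3.3]{CN}
\begin{equation}\label{eq:vol}
|\{t\le u\le t'\}|\le C\sqrt{t'-t}\qquad\text{for }0<t\le t' .
\end{equation}

\item[(iv)] By the standard comparison with shrinking Wulff shapes~\cite{ATW,CMNP}, there is $c=c(\p,\psi)$ such that $B(x,r)\subset E_h^n$ and $kh\le cr^2$ imply $x\in E_h^{n+k}$. In the limit,
\begin{equation}\label{eq:ball}
u(x)\ge\inf_{B(x,r)}u+cr^2\qquad\text{whenever }B(x,r)\subset E^0 .
\end{equation}
\end{itemize}

We call a time $t>0$ \emph{regular} if $\H^2(\{u=t\}\setminus\partial^*E_t)=0$. Then $K_t$ is a regular representative of $E_t$. Comparing the coarea formulas for Lipschitz and for $BV$ functions, one sees that almost every time is regular.

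\subsection{Two consequences of outward minimality}

The first lemma replaces the constant $\delta$ in $(MC_\delta)$ by a multiple of the speed $1/|\nabla u|$ of the front.

\begin{lemma}\label{lem:speed}
There is $c>0$ such that, for all $t>0$ and all sets $F$ with $E_t\subset F\subset E^0$,
\[
P_\p(F)\ge P_\p(E_t)+c\int_{F\setminus E_t}\frac{dx}{|\nabla u|}\,.
\]
\end{lemma}

\begin{proof}
Let $f_h=f_h^n$ on $E_h^{n-1}\setminus E_h^n$. This defines a positive function on $E^0$. We compare $E_h^n$ with $E_h^n\cup(F\cap E_h^{n-1})$ in~\eqref{eq:ATW} and use the submodularity of the perimeter, to get
\[
\int_{F\cap E_h^{n-1}\setminus E_h^n}f_h\,dx\le P_\p(F\cap E_h^{n-1})-P_\p(F\cap E_h^n).
\]
Along a subsequence $\min\{f_h,\lambda\}$ converges weakly-$*$ in $L^\infty(E^0)$ to some $g_\lambda$, for all rational $\lambda>0$. We sum over $n\le t/h$ and let $h\to0$. Since $E_h^{[t/h]}\to E_t$ in $L^1$, we find
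\begin{equation}\label{eq:glambda}
P_\p(F)\ge P_\p(E_t)+\int_{F\setminus E_t}g_\lambda\,dx .
\end{equation}

Let $S_h=\{f_h<\lambda\}$. A point $x\in S_h\cap E_h^{n-1}\setminus E_h^n$ is within distance $C\lambda h$ of the complement of $E_h^{n-1}$. By~\eqref{eq:dens}, $|u_h-u_h(x)|\ge h$ on a fixed fraction of $B(x,r)$, where $r=2C\lambda h$. Therefore
\[
h\,\chi_{S_h}(x)\le\frac{C}{r^3}\int_{B_r}|u_h(x+y)-u_h(x)|\,dy,
\]
and for every ball $B$ we obtain $|S_h\cap B|\le C\lambda|Du_h|(B+B_r)$. By (ii) the measures $\p(-Du_h)$ converge weakly-$*$ to $\p(-\nabla u)\,dx$. Hence $\limsup_h|S_h\cap B|\le C\lambda\int_B|\nabla u|\,dx$, so that
\[
g_\lambda\ge\lambda\,(1-C\lambda|\nabla u|)\qquad\text{a.e.~in }E^0 .
\]
The functions $g_\lambda$ increase with $\lambda$, and their supremum is at least $c/|\nabla u|$. We conclude by monotone convergence in~\eqref{eq:glambda}.
\end{proof}

\begin{lemma}\label{lem:inner}
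Let $\p$ be a norm. There is $r_0>0$ such that, for all $T>0$ and $r<r_0$,
\[
|\{p\in K_T:\ p+rW\not\subset K_T\}|\le r\,P(T).
\]
\end{lemma}

\begin{proof}
Let $d(p)=\inf_{y\notin K_T}\po(y-p)$. By~\eqref{eq:vol}, the set in question is $\{0<d<r\}$ up to a negligible set. For $\sigma>0$ the set $\{d\ge\sigma\}$ is the intersection of $K_T$ with the translates $K_T-\tau$, where $\tau$ runs over a countable dense subset of $\sigma W$. If $\sigma$ is small, each translate is outward minimizing in a neighborhood of $K_T$, so intersecting with it does not increase the perimeter. By lower semicontinuity $P_\p(\{d\ge\sigma\})\le P(T)$. Since $\p(\nabla d)=1$ a.e.~in $\{d>0\}$, the claim follows from the coarea formula.
\end{proof}

\section{Approximation by smooth sets}\label{sec:smooth}

A norm $\vp$ is \emph{elliptic} if it is smooth away from the origin and $D^2(\vp^2)$ is positive definite there. Every norm is a limit of elliptic ones. By a $C^2$ set we mean a bounded open set with $C^2$ boundary.

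For such a set $F$, with outer normal $\nu$, let $z=\nabla\vp(\nu)$. The differential of $z$ is an endomorphism of the tangent plane. It is the product of a positive definite and a symmetric matrix, so it has real eigenvalues $\kappa_1\ge\kappa_2$. Their sum is $\kappa_F^\vp$, and we define the total curvature
\[
\K_\vp(F)=\int_{\partial F}(\kappa_1^2+\kappa_2^2)\,\vp(\nu)\,d\H^2 .
\]
The map $z$ sends $\partial F$ to the boundary of $W_\vp=\{\vp^\circ\le1\}$ and has the same degree as the Gauss map, namely the Euler characteristic $\chi(F)$. Hence $\int_{\partial F}\kappa_1\kappa_2\,\vp(\nu)\,d\H^2=\chi(F)P_\vp(W_\vp)$. Since $\chi(F)\ge-b_1(F)$, where $b_1$ is the first Betti number, we get
\begin{equation}\label{eq:GB}
\K_\vp(F)\le\int_{\partial F}(\kappa^\vp_F)^2\,\vp(\nu)\,d\H^2+2\,b_1(F)\,P_\vp(W_\vp).
\end{equation}
No ellipticity constant appears in this inequality.

We record an elementary remark. Let $F\subset\subset G$ be $C^2$ sets with $\kappa^\vp_G>0$, and assume that $\kappa^\vp_F=f$ on $\partial F$ for a function $f$ on $\R^3$. Then
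\begin{equation}\label{eq:slide}
\dist(F,\R^3\setminus G)\ge\dist(\{f>0\},\R^3\setminus G).
\end{equation}
Indeed, if $x\in\partial F$ and $y\in\partial G$ realize the first distance, then $F+y-x$ touches $\partial G$ from inside at $y$, so that $f(x)\ge\kappa^\vp_G(y)>0$.

We also use the following regularity theorem~\cite{ASS,DPM}. If $\vp$ is elliptic and $F\subset\R^3$ satisfies $P_\vp(F)\le P_\vp(F')+\Lambda|F\Delta F'|$ for some $\Lambda$ and all local perturbations $F'$, then $\partial F$ is of class $C^{1,\alpha}$. If moreover $\kappa^\vp_F$ is the restriction of a Lipschitz function, then $\partial F$ is $C^{2,\alpha}$ by Schauder theory.

\begin{theorem}\label{th:approx}
Let $\p$ be a norm and let $0<t_0<\max u$. There exist $b\in\mathbb N$ and $\omega\in L^1(t_0,\max u)$ with the following property. For a.e.~$t\in(t_0,\max u)$ there are elliptic norms $\p_j\to\p$ and $C^2$ sets $F_j$ such that
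\begin{itemize}
\item[\textup{(a)}] for every small $\e>0$, one has $K_{t+\e}\subset F_j\subset\subset E_{t-\e}$ for $j$ large;
\item[\textup{(b)}] $F_j$ is outward minimizing for $P_{\p_j}$ in $E_{t_0/2}$;
\item[\textup{(c)}] $b_1(F_j)\le b$ and $\K_{\p_j}(F_j)\le\omega(t)$.
\end{itemize}
\end{theorem}

A step of the scheme may punch holes in a thin part of a set, so the genus of the discrete evolutions is not under control. We obtain $F_j$ by filling these holes.

\begin{proof}
We fix a small $h$ and drop it from the notation, writing $E^n$, $f^n$ and $P_n=P_\p(E^n)$.

\smallskip
\noindent\textit{Step 1. Smoothing.} For an elliptic norm $\vp$, let $G^n$ be a minimizer of $P_\vp(G)-\int_Gf^n\,dx$. As $\vp\to\p$ these sets converge in $L^1$, up to subsequences, to minimizers of~\eqref{eq:ATW}. They and their complements satisfy uniform density estimates, so the boundaries converge in the Hausdorff sense. A minimizer $G$ of~\eqref{eq:ATW} satisfies
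\[
\int_{E^{n-1}\setminus G}f^n\,dx\le P_{n-1}-P_\p(G)\le P_{n-1}-P_{n+1},
\]
by comparison with $E^{n-1}$ and by the outward minimality of $E^{n+1}$. Only finitely many $n$ matter. In view of (i), we can therefore fix $\vp=\vp_h$, with $|\vp-\p|\le h$ on the unit sphere, such that for all $n\ge1$
\begin{equation}\label{eq:Gn}
E^{n+1}\subset G^n\subset\subset E^{n-1},\qquad\int_{E^{n-1}\setminus G^n}f^n\,dx\le P_{n-1}-P_{n+1}+h .
\end{equation}
Each $G^n$ is a $C^2$ set with $\kappa^\vp_{G^n}=f^n>0$.

\smallskip
\noindent\textit{Step 2. Filling the handles.} Let $t\in(t_0,\max u)$, $n=[t/h]$ and $n_0=[t_0/(4h)]$. For $h$ small we have $E^{n-1}\subset\subset E_{t_0/2}\subset G^{n_0}$. We apply Proposition~\ref{prop:fill} with $G_0=G^{n_0}$, $G=G^n$ and $f=(f^n)^+$. It gives a $C^2$ set $F$ with
\[
G^n\subset F\subset\subset G^{n_0},\qquad\kappa_F^\vp=f,
\]
which is outward minimizing in $G^{n_0}$ and such that $H_1(F)\to H_1(G^{n_0})$ is injective.

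Let $m=[C_0/\sqrt h]$, with $C_0$ a large constant. We claim that $F\subset\subset G^k$ for $n_0\le k\le n-m$. Assume this for some $k<n-m$. By~\eqref{eq:slide}, \eqref{eq:Gn} and (i),
\[
\dist(F,\R^3\setminus E^{k-1})\ge\dist(F,\R^3\setminus G^k)\ge\dist(E^{n-1},\R^3\setminus E^{k+1})\ge c(m-1)h .
\]
If $C_0$ is large, three steps of (iv) give $\overline F\subset E^{k+2}\subset G^{k+1}$. This proves the claim, and therefore
\begin{equation}\label{eq:trapped}
E^{n+1}\subset F\subset\subset E^{n-m-1}.
\end{equation}
Fix a smooth open set $O$, independent of $h$ and $t$, with $K_{3t_0/4}\subset O\subset\subset E_{t_0/2}$. Since $mh\to0$, for $h$ small we have $F\subset O\subset G^{n_0}$. Then $H_1(F)\to H_1(O)$ is injective as well, and $b_1(F)\le b:=b_1(O)$.

\smallskip
\noindent\textit{Step 3. The curvature.} Let $r(x)=\dist(x,\R^3\setminus E^{n-1})$, so that $f$ is comparable to $r/h$. By Vitali's lemma there are points $x_i\in\partial F\cap E^{n-1}$ such that, with $r_i=r(x_i)$, the balls $B(x_i,r_i/10)$ are disjoint and the balls $B(x_i,r_i/2)$ cover $\partial F\cap E^{n-1}$. On these balls $f$ is comparable to $r_i/h$. Using both estimates in~\eqref{eq:dens} for $F$, we find
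\[
\int_{\partial F}f^2\,d\H^2\le C\sum_i\frac{r_i^4}{h^2}\le\frac Ch\sum_i\int_{B(x_i,r_i/10)\setminus F}f\,dx\le\frac Ch\int_{E^{n-1}\setminus G^n}f^n\,dx ,
\]
with $C$ independent of $h$. By~\eqref{eq:GB} and~\eqref{eq:Gn},
\[
\K_\vp(F)\le\omega_h(t):=C\Big(1+b+\frac{P_{n-1}-P_{n+1}}{h}\Big).
\]
The functions $\omega_h$ are bounded in $L^1(t_0,\max u)$. Fix a sequence $h\to0$ and set $\omega=1+\liminf_h\omega_h$, which is integrable by Fatou's lemma. If $\omega(t)<\infty$, we choose a subsequence along which $\omega_h(t)\le\omega(t)$. The corresponding sets satisfy (b) and (c), and (a) follows from~\eqref{eq:trapped} and the uniform convergence of $u_h$.
\end{proof}

By (a), (b) and lower semicontinuity we have, for all small $\e>0$,
\begin{equation}\label{eq:perFj}
P(t)\le\liminf_jP_{\p_j}(F_j)\le\limsup_jP_{\p_j}(F_j)\le P(t-\e).
\end{equation}

\section{Continuity of the perimeter}\label{sec:cont}

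Throughout this section $\p$ is a norm.

\subsection{Counting the sheets}

Let $\vp$ be an elliptic norm, let $F$ be a $C^2$ set and let $U=\R^3\setminus\overline F$. We write $W_\vp(p,r)=\{x:\vp^\circ(x-p)<r\}$. The map
\[
\Phi(\xi,\sigma)=\xi-\sigma z(\xi),\qquad\xi\in\partial F,\ \sigma\in\R,
\]
has Jacobian $\vp(\nu)|1-\sigma\kappa_1||1-\sigma\kappa_2|$. Among the solutions of $\Phi(\xi,\sigma)=p$ with $0<\sigma<r$, let $m_0(p,r)$ be the number of those with $\sigma\kappa_1(\xi)<1$, and $m_1(p,r)$ the number of those with $\sigma\kappa_1(\xi)>1$.

\begin{lemma}\label{lem:morse}
Let $0<r<R$. Then
\begin{equation}\label{eq:counts}
\int m_0(p,r)\,dp\ge rP_\vp(F)-r^2\sqrt{P_\vp(F)\K_\vp(F)},\qquad\int m_1(p,R)\,dp\le R^3\K_\vp(F),
\end{equation}
and for a.e.~$p\in\R^3$ the following holds.
\begin{itemize}
\item[\textup{(a)}] If two components of $U\cap W_\vp(p,r)$ lie in the same component of $U\cap W_\vp(p,R)$, then $m_1(p,R)\ge1$.
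\item[\textup{(b)}] The number $N(p)$ of components of $U\cap W_\vp(p,R)$ which meet $W_\vp(p,r)$ satisfies
\[
N(p)\ge\chi_U(p)+m_0(p,r)-m_1(p,R).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The inequalities~\eqref{eq:counts} follow from the area formula, because for $\sigma>0$
\begin{align*}
|1-\sigma\kappa_1||1-\sigma\kappa_2|\,\chi_{\{\sigma\kappa_1<1\}}&\ge1-\sigma(|\kappa_1|+|\kappa_2|),\\
|1-\sigma\kappa_1||1-\sigma\kappa_2|\,\chi_{\{\sigma\kappa_1>1\}}&\le2\sigma^2(\kappa_1^2+\kappa_2^2).
\end{align*}

Let $p\notin\partial F$ be a regular value of $\Phi$. We apply Morse theory on the manifold with boundary $\overline U$ (see~\cite{Braess,Fu}) to the function $g=\vp^\circ(\cdot-p)$. Its only interior critical point is the minimum $p$, if $p\in U$. The topology of the sublevel sets can otherwise change only at points $\xi\in\partial F$ where $\nabla g$ is a positive multiple of the normal $\nu$, which points into $U$. These are the points such that $p=\Phi(\xi,\sigma)$ with $\sigma=g(\xi)$. There the Hessian of $g|_{\partial F}$ is nondegenerate, and its index is the number of $i$ with $\sigma\kappa_i>1$. As the level increases, a new component is thus born at $p$, if $p\in U$, and at each point counted by $m_0$. Components merge only at points counted by $m_1$, and each such point joins at most two of them. This gives (a) and (b).
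\end{proof}

We now pass to the flow. For an open set $U$ and $x,y\in U$, let $\rho_U(x,y)\in[0,+\infty]$ be the infimum of the diameters of the paths which join $x$ to $y$ in $U$. If $x$ and $y$ are moved along segments in $U$, it changes at most by the sum of their lengths. In particular it is continuous on $U\times U$.

We write $\rho_t=\rho_{U_t}$, which is nonincreasing in $t$. Considering rational pairs first, we see that for all but countably many $t$ the function $t'\mapsto\rho_{t'}(x,y)$ is continuous at $t$, for all $x,y\in U_t$.

Fix $t_0\in(0,\max u)$. We call a time $t\in(t_0,\max u)$ \emph{good} if it is regular, has this continuity property, and satisfies the conclusion of Theorem~\ref{th:approx}. Almost every time in this interval is good. At a good time we set $U^j=\R^3\setminus\overline F_j$ and $W_j(p,r)=W_{\p_j}(p,r)$. Since $U_{t-\e}\subset U^j\subset U_{t+\e}$ for $j$ large,
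\begin{equation}\label{eq:rhoconv}
\rho_{U^j}(x,y)\to\rho_t(x,y)\qquad\text{for all }x,y\in U_t .
\end{equation}
We choose $L\ge1$, depending only on $\p$, such that $B(p,r/L)\subset W_j(p,r)\subset B(p,Lr)$ for $j$ large, and we let $M=5L^2$. For $|\tau|\le s$ we define
\[
D(t,s,\tau)=\{x\in U_t:\ x+\tau\in U_t,\ \rho_t(x,x+\tau)>Ms\}.
\]
One should think of $x$ and $x+\tau$ as lying on opposite sides of a thin layer of $K_t$. The set $D(t,s,\tau)$ is open, and its points are within distance $s$ of $K_t$. All the sets used below lie within distance $Cs$ of $K_{3t_0/4}$. We always assume $s\le s_0$, where $s_0<r_0$ is so small that they are compactly contained in $E_{t_0/2}$.

The next lemma bounds the number of places where such a layer ends.

\begin{lemma}\label{lem:ends}
Let $t$ be good. The set
\[
Z=\{x\in U_t:\ \rho_t(x,y)=Ms\ \text{ for some }y\in U_t\text{ with }|x-y|\le s\}
\]
is covered by at most $C\omega(t)$ closed balls of radius $2s$ with centers in $Z$.
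\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k\in Z$ be at mutual distance larger than $2s$, and let $y_1,\dots,y_k$ be the corresponding points. It is enough to show that $k\le C\omega(t)$. By~\eqref{eq:rhoconv}, for $j$ large we have $4L^2s<\rho_{U^j}(x_i,y_i)<6L^2s$ for all $i$.

If $p\in B(x_i,s)$, both $x_i$ and $y_i$ belong to $W_j(p,2Ls)$, whose diameter is at most $4L^2s$. Hence they lie in different components of $U^j\cap W_j(p,2Ls)$. On the other hand they are joined in $U^j\cap W_j(p,7L^3s)$. By Lemma~\ref{lem:morse}(a), $m_1(p,7L^3s)\ge1$ a.e.~on the $k$ disjoint balls $B(x_i,s)$. Then~\eqref{eq:counts} gives $ks^3\le Cs^3\omega(t)$.
\end{proof}

\subsection{Two estimates on thin layers}

We first show that the two sides of a thin layer approach each other slowly.

\begin{proposition}\label{prop:slow}
For every good time $t$ and $|\tau|\le s\le s_0$,
\[
\int_{D(t,s,\tau)}\frac{dx}{|\nabla u|}\le C\,\omega(t)\,s^2 .
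\]
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the union of the balls of Lemma~\ref{lem:ends}, so that $\H^2(\partial\mathcal B)\le C\omega(t)s^2$. Lemma~\ref{lem:speed}, applied to $E_t\cup\mathcal B$, bounds the integral over $\mathcal B\setminus E_t$. It remains to consider the open set $D=D(t,s,\tau)\setminus\mathcal B$.

Let $\Sigma=\{u=t\}$. The continuous function $x\mapsto\rho_t(x,x+\tau)$ does not take the value $Ms$ outside $\mathcal B$. Therefore
\begin{equation}\label{eq:bdD}
\partial D\subset\Sigma\cup(\Sigma-\tau)\cup\partial\mathcal B ,
\end{equation}
and in particular $D$ has finite perimeter. Both $D$ and $D+\tau$ are disjoint from $K_t$. We apply Lemma~\ref{lem:speed} to $E_t\cup D$ and to $E_t\cup(D+\tau)$. By~\eqref{eq:union}, and since $\p$ is even,
\[
c\int_D\frac{dx}{|\nabla u|}\le P_\p(D)-2P_\p(D;\Sigma),\qquad 0\le P_\p(D)-2P_\p(D;\Sigma-\tau).
\]
By~\eqref{eq:bdD}, the sum of the right-hand sides is at most $2P_\p(D;\partial\mathcal B)\le C\omega(t)s^2$.
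\end{proof}

Next we show that a jump of the perimeter is preceded by thin layers of definite area.

\begin{proposition}\label{prop:layers}
Let $T\in(t_0,\max u]$ and $J=P(T^-)-P(T)$. For every good time $t<T$ and every $s\le s_0$ there is $\tau$, with $|\tau|\le s$, such that
\[
|D(t,s,\tau)|\ge c_1Js-C\Big(\sqrt{T-t}+s^2\sqrt{\omega(t)}+s^3\omega(t)\Big).
\]
The constants $c_1,C>0$ do not depend on $t$ or $s$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:morse} to $F_j$, with $r=s/(4L)$ and $R=2r+2MLs$. Outside the set $Y_j=\{p\in\overline F_j:\ W_j(p,r)\not\subset\overline F_j\}$ one has $\min\{N,1\}=\chi_{U^j}$. Hence
\[
(N-1)^+\ge m_0(\cdot,r)-m_1(\cdot,R)-\chi_{Y_j}\qquad\text{a.e.}
\]
For $j$ large $K_T\subset F_j$. By Lemma~\ref{lem:inner} and~\eqref{eq:vol},
\[
\limsup_j|Y_j|\le|E_t\setminus K_T|+rP(T)\le C\sqrt{T-t}+rP(T).
\]
Since $P(t)\ge P(T)+J$, we deduce from~\eqref{eq:counts} and~\eqref{eq:perFj} that
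\begin{equation}\label{eq:excess}
\liminf_j\int(N-1)^+dp\ge rJ-C\Big(\sqrt{T-t}+s^2\sqrt{\omega(t)}+s^3\omega(t)\Big).
\end{equation}

Let $\Pi_j$ be the set of pairs $(x,y)\in U^j\times U^j$ with $|x-y|\le s$ and $\rho_{U^j}(x,y)\ge2Ms$. Suppose that $N(p)\ge2$. By Lemma~\ref{lem:comp}, each of the $N(p)$ components occupies a volume at least $cs^3$ in $W_j(p,2r)$. Two points of $W_j(p,2r)$ are at distance at most $4Lr=s$. If they lie in different components, a path which joins them in $U^j$ must leave $W_j(p,R)$, so its diameter is at least $(R-2r)/L=2Ms$. Therefore
\[
|\Pi_j\cap(W_j(p,2r)\times W_j(p,2r))|\ge cs^6\,(N(p)-1)^+ .
\]
Integrating in $p$ we get $|\Pi_j|\ge cs^3\int(N-1)^+dp$. The sets $\Pi_j$ are uniformly bounded and $|\{u=t\}|=0$, so~\eqref{eq:rhoconv} and Fatou's lemma give
\[
\limsup_j|\Pi_j|\le\int_{B_s}|D(t,s,\tau)|\,d\tau .
\]
Together with~\eqref{eq:excess}, this proves the claim.
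\end{proof}

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $\p$ be a norm on $\R^3$, let $\psi$ be any mobility, and let $E^0$ satisfy $(MC_\delta)$ for some $\delta>0$. Then $t\mapsto P_\p(\{u>t\})$ is continuous on $[0,+\infty)$.
\end{theorem}

\begin{proof}
The function $P$ is right-continuous and vanishes for $t\ge\max u$. Suppose that $J=P(T^-)-P(T)>0$ for some $T\in(0,\max u]$, and take $t_0=T/2$. Let $\eta>0$ be small, to be fixed, and let $s_k=4^{-k}$, with $k$ large. We choose good times
\[
t_k\in(T-2\eta s_k^2,\,T-\eta s_k^2)\qquad\text{with}\qquad\eta s_k^2\,\omega(t_k)\le\int_{T-2\eta s_k^2}^T\omega\,dt .
\]
Then $s_k^2\omega(t_k)\to0$. Proposition~\ref{prop:layers} gives $\tau_k$, with $|\tau_k|\le s_k$, such that
\[
|D(t_k,s_k,\tau_k)|\ge\big(c_1J-C\sqrt\eta-o(1)\big)s_k .
\]
The translation by $\tau$ maps $D(t,s,\tau)$ onto $D(t,s,-\tau)$. Changing the sign of $\tau_k$ if needed, we may thus assume that $u(x+\tau_k)\le u(x)$ on at least half of $D(t_k,s_k,\tau_k)$. By~\eqref{eq:vol}, the points of this set where $u>T-4\eta s_k^2$ have measure at most $C\sqrt\eta\,s_k$.

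Let $a=c_1J/8$. If $\eta$ is small enough, for all $k$ larger than some $k_0$ we can then choose $A_k'\subset D(t_k,s_k,\tau_k)$, of measure exactly $2as_k$, such that
\begin{equation}\label{eq:Ak}
u(x+\tau_k)\le u(x)\le T-4\eta s_k^2\qquad\text{for }x\in A_k' .
\end{equation}
The sets $A_k=A_k'\setminus\bigcup_{i>k}A_i'$ are disjoint, and $|A_k|\ge as_k$.

Let $x\in A_k$. By~\eqref{eq:Ak} and the monotonicity of $\rho_t$, we have $x\in D(t,s_k,\tau_k)$ for all $t\in(u(x),t_k)$. This interval has length at least $(T-u(x))/2$. Moreover $u(x)\ge T-Cs_k$, because $u$ is Lipschitz and $x$ is within distance $s_k$ of $K_{t_k}$. Integrating Proposition~\ref{prop:slow} in time we obtain
\[
\int_{A_k}\frac{T-u}{|\nabla u|}\,dx\le C\e_ks_k^2,\qquad\text{where }\ \e_k:=\int_{T-Cs_k}^T\omega\,dt\to0 .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{A_k}\frac{|\nabla u|}{T-u}\,dx\ge\frac{|A_k|^2}{C\e_ks_k^2}\ge\frac{a^2}{C\e_k}\,.
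\]
We sum over $k_0<k\le n$. The sets $A_k$ are disjoint and satisfy~\eqref{eq:Ak}, so the coarea formula gives
\[
\sum_{k=k_0+1}^n\frac{a^2}{C\e_k}\le C\int_0^{T-4\eta s_n^2}\frac{P(t)}{T-t}\,dt\le C\,P(0)\log\frac{T}{4\eta s_n^2}\,.
\]
The right-hand side grows linearly in $n$. The left-hand side grows faster, since $\e_k\to0$. This is a contradiction.
\end{proof}

We can now show that every positive time is regular.

\begin{corollary}\label{cor:hidden}
Under the assumptions of Theorem~\ref{th:main}, for every $T>0$,
\[
\lim_{r\to0}\frac{|(K_T+rW)\setminus K_T|}{r}=P_\p(E_T)\qquad\text{and}\qquad\H^2\big(\{u=T\}\setminus\partial^*E_T\big)=0 .
\]
In particular, the set where the flow becomes extinct has zero area.
\end{corollary}

\begin{proof}
Let $T\le\max u$ and $t_0=T/2$, and let $t<T$ be good. The set $(F_j+rW_{\p_j})\setminus F_j$ is contained in $\Phi(\partial F_j\times[-r,0])$. We estimate its volume by the area formula and let $j\to\infty$. By~\eqref{eq:perFj}, \eqref{eq:vol} and the continuity of $P$,
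\[
|(K_T+rW)\setminus K_T|\le rP(t)+C\Big(\sqrt{T-t}+r^2\sqrt{\omega(t)}+r^3\omega(t)\Big).
\]
Given $\eta>0$, we choose as before $t\in(T-\eta r^2,T)$ in such a way that $r^2\omega(t)\to0$ as $r\to0$. Let $\mu_r$ be the Lebesgue measure on $(K_T+rW)\setminus K_T$, divided by $r$. Since $\eta$ is arbitrary and $P$ is continuous, $\limsup_r\mu_r(\R^3)\le P(T)$.

On the other hand $\mu_r=\p(Dv_r)$, where $v_r=(1-d/r)^+$ and $d$ is the $\po$-distance from $K_T$. Since $v_r\to\chi_{E_T}$ in $L^1$, we have $\liminf_r\mu_r(A)\ge P_\p(E_T;A)$ for every open set $A$. This proves the first claim, and shows that $\mu_r$ converges weakly-$*$ to $P_\p(E_T;\cdot)$.

By~\eqref{eq:ball}, every point $x$ with $u(x)=T$ lies in the closure of $U_T$. Hence~\eqref{eq:dens} gives $|B(x,r)\setminus K_T|\ge cr^3$ for small $r$. If $S\subset\{u=T\}$ is compact, the number of disjoint balls of radius $r$ centered on $S$ is then at most $Cr^{-2}\mu_{Lr}(S+B_r)$. It follows that $\H^2(S)\le CP_\p(E_T;S)$. Thus $\{u=T\}$ has finite $\H^2$ measure, and its compact subsets which miss $\partial^*E_T$ are negligible. We conclude by inner regularity.
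\end{proof}

\begin{corollary}\label{cor:unif}
Under the assumptions of Theorem~\ref{th:main},
\[
\lim_{h\to0}\ \sup_{t\ge0}\big|P_\p(E_h^{[t/h]})-P_\p(E_t)\big|=0 .
\]
\end{corollary}

\begin{proof}
The functions $P_h(t)=P_\p(E_h^{[t/h]})$ are nonincreasing, vanish for large $t$, and satisfy $P_h(0)=P(0)$. We have $\liminf_hP_h\ge P$ by lower semicontinuity, and $\int P_h\,dt\to\int P\,dt$ by (ii). Hence $P_h\to P$ in $L^1(0,\infty)$. Since the $P_h$ are monotone and $P$ is continuous, the convergence is uniform.
\end{proof}

\begin{remark}
The dimension is used in the regularity theorem, in the Gauss--Bonnet formula~\eqref{eq:GB}, and in the second inequality of~\eqref{eq:counts}. We do not know whether Theorem~\ref{th:main} holds for crystalline norms in $\R^d$ with $d\ge4$. The proof does not show that $P$ is absolutely continuous.
\end{remark}

\section{An example: a jump for a non-symmetric anisotropy}\label{sec:ex}

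If $\p$ is not even, a saddle can have positive curvature when seen from either side. We use this to make two facets collide.

Let $\beta=0.45$, and let $W$ be the convex hull of the three rectangles
\[
[-1,1]\times[-\beta,\beta]\times\{1\},\qquad[-1,1]^2\times\{0\},\qquad[-\beta,\beta]\times[-1,1]\times\{-1\}.
\]
It is the Wulff shape of
\[
\p(\nu)=\max\big\{|\nu_1|+\beta|\nu_2|+\nu_3,\ \ |\nu_1|+|\nu_2|,\ \ \beta|\nu_1|+|\nu_2|-\nu_3\big\}.
\]
We cut two perpendicular grooves in $W$,
\[
G^+=\big\{x_3\ge\e+(|x_2|-\tfrac12)^+\big\},\qquad G^-=\big\{x_3\le-\e-(|x_1|-\tfrac12)^+\big\},
\]
and we let $E^0=\operatorname{int}W\setminus(G^+\cup G^-)$. Over the square $S=(-\frac12,\frac12)^2$ this set is a membrane of thickness $2\e$.

\begin{theorem}\label{th:ex}
The set $E^0$ satisfies $(MC_\delta)$ in $\Om=\operatorname{int}(2W)$ with $\delta=1/10$. For every mobility $\psi$, if $\e>0$ is small enough, there is $T>0$ such that $P(T^-)\ge P(T)+1$.
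\end{theorem}

\begin{proof}
The map $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$ preserves $\p$ and $E^0$ and exchanges the grooves. Each argument below for the upper groove therefore applies to the lower one as well.

\smallskip
\noindent\textit{Step 1. Outward minimality.} The field $x/\po(x)$ has divergence $2/\po(x)\ge1$ in $\Om\setminus W$. By the divergence theorem, $P_\p(F\cap W)\le P_\p(F)-|F\setminus W|$ for $F\subset\subset\Om$. Next, for $x\in W$ let
\[
z(x)=\big(x_1,\ -2\beta\max\{-\tfrac12,\min\{x_2,\tfrac12\}\},\ 1\big).
\]
This field takes values in $W$, and $\Div z\ge1-2\beta=\delta$. Moreover $z\cdot\nu=\p(\nu)$ on $\partial G^+$, where $\nu$ is the normal pointing into $G^+$. Hence $P_\p(F\setminus G^+)\le P_\p(F)-\delta|F\cap G^+|$ for $F\subset W$. The same holds for $G^-$, and the three inequalities together give $(MC_\delta)$.

\smallskip
\noindent\textit{Step 2. The two sides of the membrane.} Let $Q=[-\frac34,\frac34]^2$ and
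\[
T=\max_{|\ell|\le\e}\ \min_{Q\times\{\ell\}}u>0,
\]
and let $\ell_*\in(-\e,\e)$ be a maximizer. The Lipschitz constant of $u$ and the constant in~\eqref{eq:ball} do not depend on $\e$. Hence $T\le C\e$, and every point of $U_T$ is within distance $\sigma=C\sqrt\e$ of the complement of $E^0$. We may assume $\e\le\sigma$.

Let $a=0.95$, $q=5/8$ and $\mathcal R=(-a,a)^2\times(-\frac1{20},\frac1{20})$. The set $\mathcal R+B_{1/100}$ is compactly contained in $\operatorname{int}W$. For $\e$ small, its intersection with $U_T$ is thus contained in $N^+\cup N^-$, where
\[
N^+=\big\{x_3>(|x_2|-\tfrac12)^+-2\sigma\big\},\qquad N^-=\big\{x_3<2\sigma-(|x_1|-\tfrac12)^+\big\}.
\]

Let $t<T$ be regular. We claim that $U_t$ does not meet the walls
\[
\big\{x\in\overline{\mathcal R}:\ |x_1|=q,\ |x_2|\le q,\ x_3\le\ell_*\big\}.
\]
Let $x$ be a point of $U_t$ on these walls, and let $A$ be its component in $U_t\cap B(x,1/100)$. Since $Q\times\{\ell_*\}\subset K_t$, the set $A$ lies below the height $\ell_*$. The ball does not meet $N^-$, so $A\subset\{-2\sigma<x_3<\e\}$. For $\e$ small this contradicts Lemma~\ref{lem:comp}, and the claim is proved. The symmetric claim holds for the walls where $|x_2|=q$, $|x_1|\le q$ and $x_3\ge\ell_*$.

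We now define
\begin{align*}
\mathcal R^+&=\{x\in\mathcal R:\ |x_2|<q\}\setminus\{|x_1|\le q,\ x_3\le\ell_*\},\\
\mathcal R^-&=\{x\in\mathcal R:\ |x_1|<q\}\setminus\{|x_2|\le q,\ x_3\ge\ell_*\}.
\end{align*}
The set $N^+\cup N^-$ contains no point of $\overline{\mathcal R}$ with $|x_1|,|x_2|\ge q$, and none with $|x_1|\ge q$ and $x_3=-\frac1{20}$. Together with the claim, this shows that $U_t\cap\mathcal R\subset\mathcal R^+\cup\mathcal R^-$, and that $U_t$ meets $\partial\mathcal R^+$ only where $x_3=\frac1{20}$ or $|x_1|=a$. We set
\[
\ell^+(t)=\inf_{U_t\cap\mathcal R^+}x_3\le\e,\qquad\ell^-(t)=\sup_{U_t\cap\mathcal R^-}x_3\ge-\e .
\]

\smallskip
\noindent\textit{Step 3. The floors of the grooves stay mostly flat.} Let $\ell\in(\ell^+(t),2\e)$ and $D=U_t\cap\mathcal R^+\cap\{x_3<\ell\}$. This is a nonempty open set of finite perimeter; let $\nu$ be its outer normal. On $\partial^*D\setminus K_t$ we have $\nu\in\{e_3,\pm e_1\}$ a.e., so that $\p(\nu)=|\nu_1|+\nu_3$. On $\partial^*D\cap K_t$ we use $\p(-\nu)\ge|\nu_1|+\beta|\nu_2|-\nu_3$. Since $\int_{\partial^*D}\nu_3\,d\H^2=0$, outward minimality and~\eqref{eq:union} give
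\begin{equation}\label{eq:flat}
\beta\int_{\partial^*D}|\nu_2|\,d\H^2\le\int_{\partial^*D\setminus K_t}|\nu_1|\,d\H^2-\int_{\partial^*D\cap K_t}|\nu_1|\,d\H^2 .
\end{equation}

We compute the right-hand side by slicing. Almost every line parallel to $e_1$ meets $\partial^*D$ in an even number of points, and those with $|x_1|<a$ belong to $K_t$. Its contribution is therefore nonpositive, unless $D$ contains almost all of the segment $|x_1|<a$, in which case it is at most $2$. Let $w(\ell')$ be the measure of the set of $x_2$ for which this happens at height $x_3=\ell'$. The right-hand side of~\eqref{eq:flat} is at most $2\int w\,d\ell'$. The left-hand side is positive, and slicing in the direction $e_2$ shows that it is at least $4a\beta\,|\{w>0\}|$. It follows that
\[
w(\ell')\ge2a\beta=0.855
\]
for a set of heights $\ell'\in(\ell^+(t),\ell)$ of positive measure.

These segments cross $\mathcal R^+$ from end to end, so $\ell'>\ell_*$. Near their ends they are not in $N^-$, hence they lie in $N^+$ and satisfy $|x_2|<\frac12+4\sigma$. As $\ell$ is arbitrary, we conclude that $\ell^+(t)\ge\ell_*$. Moreover, if $\e$ is small, there are heights $\ell'>\ell_*$, arbitrarily close to $\ell^+(t)$, such that
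\begin{equation}\label{eq:cover}
\H^2\big(U_t\cap(S\times\{\ell'\})\big)\ge0.85 .
\end{equation}
In the same way $\ell^-(t)\le\ell_*$, and~\eqref{eq:cover} holds at heights $\ell''<\ell_*$ arbitrarily close to $\ell^-(t)$.

\smallskip
\noindent\textit{Step 4. The collision.} The functions $\ell^\pm$ are monotone. Let $\bar\ell^-\le\ell_*\le\bar\ell^+$ be their limits as $t\uparrow T$. If $\bar\ell^-<\bar\ell^+$, then $u\ge T$ on the open set $\mathcal R\cap\{\bar\ell^-<x_3<\bar\ell^+\}$. By~\eqref{eq:ball} we would have $u>T$ there, against the definition of $T$. Hence $\bar\ell^-=\bar\ell^+=\ell_*$.

We can thus choose regular times $t_i\uparrow T$ and heights $\ell_i''<\ell_*<\ell_i'$, converging to $\ell_*$, at which~\eqref{eq:cover} holds. Let $H_i=S\times(\ell_i'',\ell_i')$. Since $S\times\{\ell_*\}\subset E_{t_i}$ and $\p(\nu)\ge|\nu_3|$, slicing in the direction $e_3$ gives $P_\p(E_{t_i};H_i)\ge2\cdot0.85$. Removing $H_i$ from $E_{t_i}$ creates at most $2\cdot0.15$ of perimeter on the two bases, and a vanishing amount on the sides. Therefore
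\[
P_\p(E_{t_i}\setminus H_i)\le P(t_i)-1.4+o(1).
\]
The sets $E_{t_i}\setminus H_i$ converge to $E_T$ in $L^1$, and by lower semicontinuity $P(T)\le P(T^-)-1.4$.
\end{proof}

\appendix
\section{Filling the handles}\label{sec:app}

Here $\vp$ is a fixed elliptic norm and we write $\kappa_F=\kappa^\vp_F$. The constants in this appendix depend on all the data, including the ellipticity of $\vp$; none of them is used elsewhere. Homology has integer coefficients.

\begin{proposition}\label{prop:fill}
Let $G_0$ be a $C^2$ set with $\kappa_{G_0}>0$, and let $f\ge0$ be a Lipschitz function with compact support in $G_0$. Let $G\subset\subset G_0$ be a $C^2$ set with $\kappa_G=f$. Then there is a $C^2$ set $F$, with $G\subset F\subset\subset G_0$ and $\kappa_F=f$, which is outward minimizing for $P_\vp$ in $G_0$ and such that $H_1(F)\to H_1(G_0)$ is injective.
\end{proposition}

\begin{proof}
Let $\mathcal J(F)=P_\vp(F)-\int_Ff\,dx$. Let $\mathcal F$ be the class of $C^2$ sets $F$, with $G\subset F\subset\subset G_0$ and $\kappa_F=f$, such that
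\begin{equation}\label{eq:outJ}
\mathcal J(F)\le\mathcal J(F')\qquad\text{whenever }F\subset F'\subset G_0 .
\end{equation}
Since $f\ge0$, these sets are outward minimizing. We show that $\mathcal F$ has an element of largest volume, and that it has the required topological property.

\smallskip
\noindent\textit{Step 1. An obstacle problem.} Let $O$ be an open set, with $G\subset O\subset\subset G_0$, which is a union of balls of a fixed radius. Assume that $O$ is a subsolution, in the following sense: if a $C^2$ set $A$ contains $O$ near a point $x\in\partial A\cap\partial O$, then $\kappa_A(x)\le f(x)$. We claim that a minimizer $F$ of $\mathcal J$ under the constraint $O\subset F\subset G_0$ belongs to $\mathcal F$.

Let $d$ be the Euclidean signed distance from $G_0$. The field $\nabla\vp(\nabla d)$ has positive divergence in a thin collar of $\partial G_0$, which misses $O$ and the support of $f$. By the divergence theorem, $F$ has no volume in this collar, so $F\subset\subset G_0$.

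There is $\Lambda$ such that each of the balls $B$ which make up $O$ satisfies $P_\vp(F'\cup B)\le P_\vp(F')+\Lambda|B\setminus F'|$ for all $F'$. This follows from submodularity and from the divergence theorem, applied to a smooth extension of $\nabla\vp(\nu_B)$ with values in $W_\vp$. By induction and lower semicontinuity the inequality holds with $O$ in place of $B$. Comparing $F$ with $F'\cup O$, we get
\[
P_\vp(F)\le P_\vp(F')+(\Lambda+\|f\|_\infty)|F\Delta F'|\qquad\text{for all }F'\subset G_0 .
\]
Hence $\partial F$ is $C^{1,\alpha}$ with bounded curvature $\kappa_F$. By elliptic regularity it is locally a $W^{2,p}$ graph for all finite $p$, and so it is twice differentiable a.e. Minimality gives $\kappa_F\ge f$, with equality outside $\partial O$. At a.e.~point of $\partial F\cap\partial O$ the subsolution property gives $\kappa_F\le f$. Thus $\kappa_F=f$, the boundary is $C^{2,\alpha}$, and $F\in\mathcal F$. Taking $O=G$ we see that $\mathcal F$ is not empty.

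\smallskip
\noindent\textit{Step 2. Compactness.} By~\eqref{eq:slide} the sets $F\in\mathcal F$ stay at a fixed distance from $\partial G_0$, so~\eqref{eq:dens} holds for them at all small scales. The second variation of $\mathcal J$ in the direction $\zeta\nu$ is nonnegative when $\zeta\ge0$, by~\eqref{eq:outJ}. Since $\vp$ is elliptic, this gives
\[
\int_{\partial F}|\nabla\nu|^2\zeta^2\,d\H^2\le C\int_{\partial F}\big(|\nabla\zeta|^2+\zeta^2\big)\,d\H^2 .
\]
With a logarithmic cut-off between the radii $r$ and $\sqrt r$, we find $\int_{\partial F\cap B(x,r)}|\nabla\nu|^2\le C/|\log r|$ for small $r$. Let $|\nabla\nu|$ attain its maximum $\lambda\ge1$ at $x$. After a dilation by $\lambda$, the surface contains a graph of definite size through $x$, with $C^{2,\alpha}$ bounds by the Schauder estimates. Hence $\int_{\partial F\cap B(x,1/\lambda)}|\nabla\nu|^2\ge c$, and $\lambda$ is bounded independently of $F$.

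Let $F_i\in\mathcal F$ be a sequence which maximizes the volume. Up to a subsequence, $\partial F_i$ is locally a union of finitely many disjoint graphs which converge in $C^2$. Suppose that at least two limit graphs pass through a point $x$. They are tangent there, and the layers between consecutive approximating graphs belong alternately to $F_i$ and to its complement.

A layer of the complement cannot occur. Over a small disc of radius $r$ its thickness would be at most $Cr^2$ for $i$ large, and filling it would contradict~\eqref{eq:outJ}. So there are exactly two graphs, with $F_i$ between them. Their limits have nonnegative curvature with respect to opposite normals. Since $\vp$ is even, the strong maximum principle shows that they coincide near $x$ and have zero curvature. The set of all such points $x$ is then a closed $C^2$ surface of zero curvature. Touching it from outside with a sphere, we see that it is empty.

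Hence $F_i$ converges in $C^2$ to a set $F$ with $\kappa_F=f$. If $F\subset F'\subset G_0$, then~\eqref{eq:outJ} for $F_i$ and submodularity give $\mathcal J(F_i\cap F')\le\mathcal J(F')$. In the limit $\mathcal J(F)\le\mathcal J(F')$. So $F$ is an element of $\mathcal F$ of largest volume.

\smallskip
\noindent\textit{Step 3. Spanning a handle.} Suppose that a Lipschitz $1$-cycle $\gamma$ in $F$ bounds in $G_0$ but not in $F$. Among the integral $2$-currents $S$ supported in $\overline{G}_0$ with $\partial S=\gamma$, choose one which minimizes $\int\vp(\nu_S)\,d\|S\|$, and let $\Gamma$ be its support. Integral currents compute the homology of open sets (see~\cite[4.2.17 and 4.4]{Federer} for this and for compactness). Therefore $\Gamma\not\subset F$.

We need the following weak maximum principle, cf.~\cite{SW}. Let $y\in\Gamma\setminus\operatorname{spt}\gamma$, and let $A$ be a $C^2$ set with $y\in\partial A$ and $\Gamma\subset\overline A$ near $y$. Assume that either $y\in G_0$ or $A=G_0$. Then $\kappa_A(y)\le0$.

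Indeed, suppose that $\kappa_A(y)>0$. Let $d$ be the signed distance from $A$ minus $|x-y|^4$, let $X=\nabla\vp(\nabla d)$, and let $\zeta(d)=((d+\e)^+)^2$. We cut off the field $-\zeta(d)X$ outside a small neighborhood of $y$. For $\e$ small the cut-off plays no role on $\Gamma$, and the flow maps $\overline G_0$ into itself. On a plane with normal $\nu$, and with $z=\nabla\vp(\nu)$, the first variation has density
\[
-\zeta\,\big[\vp(\nu)\Div X-\nu\cdot(DX\,z)\big]-\zeta'\,\big[\vp(\nu)\vp(\nabla d)-(\nu\cdot X)(\nabla d\cdot z)\big].
\]
The second bracket is nonnegative, and vanishes only when $\nu$ is parallel to $\nabla d$. In that case the first bracket equals $\vp(\nu)\Div X>0$. On $\Gamma$ we have $\zeta'\ge2\zeta/\e$. For $\e$ small the density is thus negative wherever $\zeta>0$, which contradicts the minimality of $S$.

Taking $A=G_0$ we get $\Gamma\subset G_0$. Choose $\eta>0$ so small that $\Gamma+B_\eta\subset\subset G_0$, that $\operatorname{spt}\gamma+B_\eta\subset\subset F$, and that $F$ is a union of balls of radius $\eta$. Then $O=F\cup(\Gamma+B_\eta)$ is a subsolution. To see this, let $A$ contain $O$ near $x\in\partial A\cap\partial O$. If $x\in\partial F$, then $\kappa_A(x)\le\kappa_F(x)=f(x)$. Otherwise $x=y+v$, with $y\in\Gamma\setminus\operatorname{spt}\gamma$ and $|v|=\eta$. The maximum principle applied to $A-v$ gives $\kappa_A(x)\le0\le f(x)$.

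By Step 1 there is an element of $\mathcal F$ which contains $O$. Since $\Gamma\not\subset F$, its volume is larger than that of $F$. This contradiction shows that $H_1(F)\to H_1(G_0)$ is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} F.~J. Almgren, R.~Schoen and L.~Simon.
Regularity and singularity estimates on hypersurfaces minimizing parametric elliptic variational integrals.
\emph{Acta Math.} 139 (1977), 217--265.

\bibitem{ATW} F.~Almgren, J.~E. Taylor and L.~Wang.
Curvature-driven flows: a variational approach.
\emph{SIAM J. Control Optim.} 31 (1993), 387--438.

\bibitem{ADMS} C.~A. Antonini, A.~De~Rosa, M.~Morini and S.~Stuvard.
Elliptic regularization for anisotropic mean curvature flow.
arXiv:2611.27789.

\bibitem{BK} R.~Bamler and B.~Kleiner.
On the multiplicity one conjecture for mean curvature flows of surfaces.
arXiv:2312.02106.

\bibitem{Braess} D.~Braess.
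Morse-Theorie f\"ur berandete Mannigfaltigkeiten.
\emph{Math. Ann.} 208 (1974), 133--148.

\bibitem{CMNP} A.~Chambolle, M.~Morini, M.~Novaga and M.~Ponsiglione.
Existence and uniqueness for anisotropic and crystalline mean curvature flows.
\emph{J. Amer. Math. Soc.} 32 (2019), 779--824.

\bibitem{CMP} A.~Chambolle, M.~Morini and M.~Ponsiglione.
Existence and uniqueness for a crystalline mean curvature flow.
\emph{Comm. Pure Appl. Math.} 70 (2017), 1084--1114.

\bibitem{CN} A.~Chambolle and M.~Novaga.
Anisotropic and crystalline mean curvature flow of mean-convex sets.
arXiv:2004.00270.

\bibitem{DGS} D.~De~Gennaro and S.~Stuvard.
The Brakke-BV structure of flat flows.
arXiv:2610.15511.

\bibitem{DPL} G.~De~Philippis and T.~Laux.
Implicit time discretization for the mean curvature flow of mean convex sets.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 21 (2020), 911--930.

\bibitem{DPM} G.~De~Philippis and F.~Maggi.
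Dimensional estimates for singular sets in geometric variational problems with free boundaries.
\emph{J. Reine Angew. Math.} 725 (2017), 217--234.

\bibitem{Federer} H.~Federer.
\emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Fu} J.~H.~G. Fu.
Curvature measures and generalized Morse theory.
\emph{J. Differential Geom.} 30 (1989), 619--642.

\bibitem{GP} Y.~Giga and N.~Po\v{z}\'ar.
Approximation of general facets by regular facets with respect to anisotropic total variation energies and its application to crystalline mean curvature flow.
\emph{Comm. Pure Appl. Math.} 71 (2018), 1461--1491.

\bibitem{Ilmanen} T.~Ilmanen.
Singularities of mean curvature flow of surfaces. Preprint, 1995.

\bibitem{LS} S.~Luckhaus and T.~Sturzenhecker.
Implicit time discretization for the mean curvature flow equation.
\emph{Calc. Var. Partial Differential Equations} 3 (1995), 253--271.

\bibitem{Maggi} F.~Maggi.
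\emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{MS} J.~Metzger and F.~Schulze.
No mass drop for mean curvature flow of mean convex hypersurfaces.
\emph{Duke Math. J.} 142 (2008), 283--312.

\bibitem{SW} B.~Solomon and B.~White.
A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals.
\emph{Indiana Univ. Math. J.} 38 (1989), 683--691.

\bibitem{Spadaro} E.~Spadaro.
Mean-convex sets and minimal barriers.
arXiv:1112.4288.

\bibitem{SWX} A.~Sun, Z.~Wang and J.~Xue.
Multiplicity one for mean curvature flow of surfaces at the first singular time.
arXiv:2612.16874.

\bibitem{W00} B.~White.
The size of the singular set in mean curvature flow of mean-convex sets.
\emph{J. Amer. Math. Soc.} 13 (2000), 665--695.

\bibitem{W13} B.~White.
Topological change in mean convex mean curvature flow.
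\emph{Invent. Math.} 191 (2013), 501--525.

\end{thebibliography}

\end{document}
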